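# The big bang of anisotropic braneworlds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the initial singularity of a Randall–Sundrum brane with diagonal Bianchi I geometry. We treat the nonlinear five-dimensional equations and assume nothing about the projected Weyl tensor. Work based on the brane equations alone has led to the conjecture that the big bang on a brane is generically isotropic. We show that the Friedmann brane in Anti-de Sitter space is instead unstable towards the past: a conserved bulk charge makes the ratio of shear to expansion grow like $a^{-3}$. We find an exact solution of the high energy equations which describes the saturation of this growth. We then prove that every sufficiently small perturbation whose charge is comparable to its amplitude follows this solution into a Kasner singularity. For matter with $p=w\rho$ at early times, and in the limit of small amplitude, the Kasner exponents add up to $1/(2+w)$ and the normalized shear tends to $4+3w$, independently of the profile of the perturbation.

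## 1 Introduction

In the one-brane model of Randall and Sundrum [2], our Universe bounds an empty five-dimensional bulk with negative cosmological constant. The gravitational equations on the brane contain a term quadratic in the matter and a projection $E_{\mu\nu}$ of the bulk Weyl tensor [3]. For a homogeneous and isotropic brane, $E_{\mu\nu}$ reduces to one constant, the 'Weyl radiation', and one obtains a modified Friedmann equation with $H\propto\rho$ at high energy [4]. Durrer's lectures [1] derive these results and point out their limits. With less symmetry the bulk has to be solved, and perturbations may behave very differently from those of four-dimensional cosmology.

Even for homogeneous perturbations this raises three questions:

- What is $E_{\mu\nu}$ when the brane has shear?
- Is the high energy Friedmann solution stable towards the past?
- If not, what kind of singularity replaces it?

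If the anisotropic part of $E_{\mu\nu}$ is dropped, the shear scales like $a^{-3}$ and the $\rho^2$ term dominates at early times for $w>0$ [5]. This led Coley to conjecture that the initial singularity on a brane is generically isotropic [6]. Dunsby, Goheer, Bruni and Coley [7] supported the conjecture with linear perturbation theory, correcting an earlier claim to the contrary [8]. Numerical work on inhomogeneous models agreed [9]. Anisotropic singularities were found in the presence of anisotropic matter stresses [10]. In all these studies the Weyl anisotropic stress is neglected or modelled by hand.

Anisotropic solutions of the full equations are known only in special cases. They describe a brane with pure tension [11], a brane with anisotropic stress [12], or a perfect fluid whose density and pressure are dictated by a separable bulk [13]. Fabbri, Langlois, Steer and Zegers [13] note that the isotropy of the singularity depends on the ad hoc closure which is chosen.

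Here we answer the three questions for a prescribed perfect fluid, without any closure. In Section 2 we write the bulk equations as a first order system and identify a conserved charge. In Section 3 we present an exact solution of the high energy equations. In Section 4 we prove that it governs the past of small perturbations in the full model. We end with some conclusions.

**Notation:** We set the AdS radius to one, so that the bulk Ricci tensor is $-4g_{AB}$ and the tuned tension is $\lambda=6/\kappa_5$. We write $\epsilon=\rho/\lambda$ and $\gamma=1+\epsilon$. Bold symbols are triples with vanishing sum, and $|\cdot|$ is their Euclidean norm. The subscripts $u,v$ are partial derivatives, and a dot is the derivative with respect to proper time $\tau$ on the brane. The letter $C$ denotes constants which may change from line to line but never depend on the amplitude $\delta$ of the perturbation.

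## 2 Anisotropic branes in an empty bulk

### 2.1 The bulk equations

We consider the metric

$$ds^2=-\Omega^2du\,dv+\sum_{i=1}^3a_i^2dx_i^2,\qquad a_i=ae^{\beta_i},\qquad R\equiv a^3, \tag{1}$$

where all functions depend on $u$ and $v$. The brane is at $u=v$, and the bulk consists of two mirror copies of the region $v\ge u$. The $ii$ and $uu$ components of Einstein's equations are

$$R_{uv}=-3\Omega^2R,\qquad (R\boldsymbol\beta_u)_v+(R\boldsymbol\beta_v)_u=0,\qquad \partial_u\ln\frac{\Omega^2R^{2/3}}{R_u}=\frac{R|\boldsymbol\beta_u|^2}{R_u}. \tag{2}$$

We introduce

$$P=R_u,\quad M=R_v,\quad N=\frac{\Omega^2R^{2/3}}{P},\quad \mathbf A=R^{1/2}\boldsymbol\beta_u,\quad \mathbf B=R^{1/2}\boldsymbol\beta_v, \tag{3}$$

and the mass function (cf. [4, 13])

$$\mu=a^4-a^2(\nabla a)^2,\qquad W\equiv\tfrac94N\mu=M+\tfrac94NR^{4/3}. \tag{4}$$

In Schwarzschild-AdS, $\mu$ is the constant of the Weyl radiation. Eqs. (2) become

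$$R_v=M,\qquad (\ln P)_v=-3NR^{1/3},\qquad \mathbf A_v=-\frac{P}{2R}\mathbf B, \tag{5}$$

$$(\ln N)_u=\frac{|\mathbf A|^2}{P},\qquad W_u=\frac94NR^{4/3}\frac{|\mathbf A|^2}{P},\qquad \mathbf B_u=-\frac{M}{2R}\mathbf A . \tag{6}$$

The mass function obeys

$$\mu_u=-\frac{4M|\mathbf A|^2}{9NP},\qquad \mu_v=-\frac{4|\mathbf B|^2}{9N}. \tag{7}$$

The first relation follows from (6), and the second is equivalent to the $vv$ equation.

If (2) holds with $P>0$, the $u$ component of the contracted Bianchi identity gives the $uv$ equation. The $v$ component then shows that $R$ times the residual of the $vv$ equation is independent of $u$. Hence the $vv$ equation has to be imposed only on the brane.

### 2.2 The junction conditions

For a perfect fluid, the derivative of each $\ln a_i$ along the normal $\Omega^{-1}(\partial_v-\partial_u)$ equals $-\gamma$. The remaining junction condition follows from the Codazzi equation and energy conservation as long as $H=\dot a/a\ne0$. Since $d\tau=\Omega\,du$, on the brane

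$$\mathbf B=\mathbf A,\qquad P=\tfrac32\Omega R(H+\gamma),\qquad M=\tfrac32\Omega R(H-\gamma). \tag{8}$$

Let $\boldsymbol\sigma=\dot{\boldsymbol\beta}$ be the shear and $\mathbf k=\boldsymbol\sigma/3H=d\boldsymbol\beta/d\ln R$. Eqs. (4) and (7) give the modified Friedmann equation

$$H^2=\gamma^2-1+\frac{\mu}{a^4},\qquad \frac{d\mu}{d\ln R}=-a^4H^2|\mathbf k|^2 . \tag{9}$$

We take barotropic matter, so that $\epsilon$ is a given smooth positive function of $R\in(0,1]$. We assume

$$\epsilon=\epsilon_0R^{-(1+w)}\left[1+O(R^{1/3})\right],\qquad p\le w\rho,\qquad w>-\tfrac13 . \tag{10}$$

This includes $p=w\rho$. It also includes a mixture of radiation, dust and positive vacuum energy, for which $w=1/3$. We set $\alpha=\frac23+2w>0$ and, on the brane,

$$\chi=\frac{\gamma R^{1+w}}{\epsilon_0}=1+O(R^{1/3}),\qquad Z=\frac{\mu}{a^4\gamma^2}=\frac{\mu R^\alpha}{\epsilon_0^2\chi^2},\qquad h=\frac H\gamma=\sqrt{1+Z-\gamma^{-2}}. \tag{11}$$

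Eqs. (8) and (9) are then equivalent to the boundary conditions

$$\mathbf B=\mathbf A,\quad N=\frac{4PR^\alpha}{9\epsilon_0^2\chi^2(1+h)^2},\quad W=\frac{PZ}{(1+h)^2},\quad \frac{d\mu}{du}=-\frac{2\epsilon_0^2\chi^2h(1+h)}{R^\alpha P}|\mathbf A|^2 . \tag{12}$$

They imply

$$\frac MP=\frac{h-1}{h+1},\qquad \boldsymbol\sigma=\frac{3\gamma(1+h)R^{1/2}}{P}\mathbf A. \tag{13}$$

### 2.3 The initial value problem

We choose a time on the brane, at arbitrary energy, and normalize $a=1$ there. The past light cone of this slice is the surface $v=1$, on which we put $u=R$. The free data are a smooth function $\boldsymbol\beta(R)$ on this cone, $0<R\le1$, and the value $\mu_0$ of $\mu$ at its vertex. Their amplitude is

$$\delta=\max\left\{\sup\left|\frac{d\boldsymbol\beta}{d\ln R}\right|,\ |\mu_0|^{1/2}\right\}. \tag{14}$$

Thus on $v=1$ we have $R=u$, $P=1$ and $\mathbf A=\mathbf A_0(u)$ with $|\mathbf A_0|\le\delta u^{-1/2}$.

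We solve towards the past, in the region $0<u\le v\le1$. Eqs. (5) are integrated from $v=1$ and Eqs. (6) from the brane. This gives Volterra equations, since all integrals run over larger $u$ or $v$. Picard iteration yields a unique smooth solution, which depends continuously on $\mu_0$ and on $\mathbf A_0$ in the supremum norm. It can be continued as long as the unknowns stay bounded and $R$, $P$, $H$ stay away from zero.

The difference $R_u-P$ obeys a linear homogeneous equation in $v$ and vanishes at $v=1$. Hence it vanishes everywhere, and the solution defines a spacetime satisfying all bulk and junction equations. From (5), (6) and (12) we also read off

$$P\ge1,\qquad 0<N(u,v)\le N(v,v)\le C\,(PR^\alpha)(v,v). \tag{15}$$

For $\delta=0$ we obtain the flat Friedmann brane in AdS. The Poincaré coordinate $R^{-1/3}$ is half the difference of advanced and retarded time, so that $R^{-1/3}=u^{-1/3}-\xi(v)$. Along the brane $2\dot\xi=-1/[a(\gamma+H)]$. By (10) this is integrable up to the big bang, so $\xi$ is bounded. Therefore $R/u$ and $P=(R/u)^{4/3}$ tend to one as $u\to0$, uniformly in $v$, and $N\le Cv^\alpha$.

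### 2.4 The shear charge

We define

$$\mathbf Q(u)=\int_u^1R\,\frac{d\boldsymbol\beta}{dR}\bigg|_{v=1}dR,\qquad \mathbf Q=\mathbf Q(0). \tag{16}$$

Clearly $|\mathbf Q(u)|\le\delta$ and $|\mathbf Q-\mathbf Q(u)|\le\delta u$. The second of Eqs. (2) is a conservation law, and its flux through the brane vanishes because $\mathbf A=\mathbf B$ there. On every ray of constant $u$ which meets the brane we thus have, exactly,

$$\int_u^1R^{1/2}\mathbf B\,dv=\mathbf Q(u). \tag{17}$$

Integrating the equation for $\mathbf A$ along this ray and inserting (17), we find

$$\mathbf A(u,u)=\mathbf A_0(u)+\frac{\mathbf Q(u)}{2u^{3/2}}+\int_u^1F\,\mathbf B\,dv,\qquad F=\frac{P}{2R}-\frac{R^{1/2}}{2u^{3/2}} . \tag{18}$$

The function $F$ vanishes if $R=u$ and $P=1$. This suggests $\boldsymbol\sigma/H\simeq3\mathbf Q/a^3$ at high energy, which we shall prove in Section 4.

## 3 An exact solution at high energy

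### 3.1 The bulk metric

By the high energy equations we mean those with $p=w\rho$ and with neither tension nor bulk cosmological constant. They are obtained by dropping the terms $NR^{1/3}$ and $NR^{4/3}$ in (4)–(6), dropping $\gamma^{-2}$ in (11), and setting $\gamma=\epsilon$, $\chi=1$. For any $\mathbf Q\ne0$ we put

$$m=\frac{|\mathbf Q|}{2\sqrt{\alpha+2}},\qquad \mathbf k_*=\frac{\mathbf Q}{2m},\qquad |\mathbf k_*|^2=\alpha+2=\tfrac83+2w .$$

The high energy equations are solved, for $uv>m^2$, by

$$\bar R=u-\frac{m^2}{v},\qquad \bar{\boldsymbol\beta}=\mathbf k_*\ln\frac{\sqrt{uv}-m}{\sqrt{uv}+m},\qquad \bar\Omega^2=\frac{v^\alpha\bar R^{\alpha+4/3}}{9\epsilon_0^2u^{\alpha+2}} . \tag{19}$$

To verify this, note that

$$\bar P=1,\qquad \bar M=\bar W=\frac{m^2}{v^2},\qquad \bar R\bar{\boldsymbol\beta}_u=\frac{m\mathbf k_*}{\sqrt{uv}},\qquad \bar R\bar{\boldsymbol\beta}_v=\frac{m\mathbf k_*\sqrt u}{v^{3/2}} . \tag{20}$$

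The wave equation for $\bar{\boldsymbol\beta}$ and the condition $\bar{\mathbf A}=\bar{\mathbf B}$ at $u=v$ follow at once. Furthermore $\bar N=v^\alpha(\bar R/u)^{\alpha+2}/9\epsilon_0^2$, so that $(\ln\bar N)_u=(\alpha+2)m^2/(uv\bar R)=|\bar{\mathbf A}|^2$. On the brane,

$$\bar h=\frac{u^2+m^2}{u^2-m^2},\qquad \bar Z=\frac{4m^2}{\bar R^2},\qquad \bar\mu=\frac{4m^2\epsilon_0^2}{\bar R^{\alpha+2}} . \tag{21}$$

With $1+\bar h=2u/\bar R$ one obtains the conditions (12) on $N$ and $W$. Both sides of the equation for $\mu$ are equal to $-4m^2\epsilon_0^2(\alpha+2)(1+m^2/u^2)\bar R^{-\alpha-3}$.

Solutions of the wave equation of the type (19) are familiar from colliding plane waves [14]. The observation that the brane must be orthogonal to the level surfaces of the anisotropy was used in [13]. The new point is that such a surface carries a fluid with any prescribed $w$, provided that $|\mathbf k_*|^2=\frac83+2w$.

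### 3.2 Cosmology on the brane

With $a_*^3=2m$, Eqs. (13), (20) and (21) give

$$H^2=\epsilon^2\left(1+\frac{a_*^6}{a^6}\right),\qquad \boldsymbol\sigma=\frac{3\epsilon\,\mathbf Q}{a^3},\qquad \Sigma^2\equiv\frac{|\boldsymbol\sigma|^2}{6H^2}=\frac{4+3w}{1+(a/a_*)^6}. \tag{22}$$

The solution leads from a Kasner singularity at $a\ll a_*$ to the isotropic $\rho^2$ era at $a\gg a_*$.

The energy density and anisotropic stress of $-E_{\mu\nu}$ enter the high energy brane equations as $3H^2-\frac12|\boldsymbol\sigma|^2=3\epsilon^2+\rho^E$ and $\dot{\boldsymbol\sigma}+3H\boldsymbol\sigma=\boldsymbol\pi^E$. From (22) we find

$$\boldsymbol\pi^E=-3(1+w)H\boldsymbol\sigma,\qquad \rho^E=-9(1+w)\,\epsilon^2\,\frac{a_*^6}{a^6}. \tag{23}$$

The bulk acts on the brane like a shear viscosity. The stress $\boldsymbol\pi^E$ is of first order in the shear, while $\rho^E$ is of second order. Setting $\boldsymbol\pi^E=0$, or taking it to be a bounded multiple of $\rho^E$ as in [10], therefore misses this solution.

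## 4 The initial singularity

### 4.1 The main result

We return to the full equations, including the tension and the bulk cosmological constant.

**Main result.** *Fix matter obeying (10) and two numbers $\theta,\zeta\in(0,1)$. There are constants $\delta_0>0$ and $C$ such that the following holds for all data with*

$$0<\delta<\delta_0,\qquad |\mathbf Q|\ge\theta\delta .$$

*The brane has $H>0$ throughout its past, which ends at $a=0$ after a finite proper time. With $m$, $\mathbf k_*$ and $a_*$ defined from $\mathbf Q$ as in Section 3:*

*(i) For $\zeta a_*\le a\le1$,*

$$\left|\frac{H^2}{\epsilon^2(1+a_*^6/a^6)}-1\right|\le Ca,\qquad \left|\frac{a^3\boldsymbol\sigma}{3\epsilon}-\mathbf Q\right|\le Ca\,|\mathbf Q| . \tag{24}$$

*(ii) As $a\to0$, $\mathbf k$ has a limit $\mathbf k_\infty$ with $|\mathbf k_\infty-\mathbf k_*|\le\zeta$. If $\tau$ is measured from the singularity, each ratio $a_i/\tau^{p_i}$ tends to a positive constant, where*

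$$p_i=\frac{\frac13+k_{\infty,i}}{\frac23+\frac12|\mathbf k_\infty|^2}. \tag{25}$$

The data with $\delta<\delta_0$ and $|\mathbf Q|>\theta\delta$ form an open set which has the Friedmann data on its boundary. The profiles with $\mathbf Q\neq0$ are open and dense, and the result applies to all sufficiently small multiples of each of them, with $\mu_0=0$. For these multiples, as $\delta\to0$,

$$p_i\to\frac{1}{2+w}\left(\frac13+\sqrt{\frac83+2w}\;\frac{Q_i}{|\mathbf Q|}\right),\qquad \sum_ip_i\to\frac1{2+w},\qquad \lim_{a\to0}\Sigma^2\to4+3w . \tag{26}$$

Together with $p_4=1-\sum_ip_i$, the exponents (25) satisfy the five-dimensional vacuum Kasner relations.

The proof has three steps. We first control the solution while the shear is small, then compare it with (19), and finally follow it into the singularity.

### 4.2 The growth of the shear

We show that there is a constant $K\ge1$ such that, for small $\delta$, the solution exists for $u\ge K\delta$ and obeys

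$$\begin{gathered}C^{-1}\le \frac Ru\le C,\qquad P\le C,\qquad N\le Cv^\alpha,\qquad |\mathbf A|\le C\delta u^{-3/2},\\ \int|\mathbf B|\,dv\le C\delta u^{-1/2},\qquad \int|W|\,dv\le \frac{C\delta^2}{u},\\ C^{-1}\le h\le C,\qquad |\mu|\le C\delta^2u^{-\alpha-2}\quad\text{on the brane.}\end{gathered} \tag{27}$$

The integrals are taken along rays of constant $u$.

Let $u_1$ be a small constant, to be fixed below. On the compact region $u\ge u_1$, the solution is close to the Friedmann solution for small $\delta$. There $\mathbf A$ and $\mathbf B$ solve linear equations with bounded coefficients and are $O(\delta)$. Consequently $\mu$ and $W$ are $O(\delta^2)$, and (27) holds.

For $u\le u_1$ we use a continuity argument. Suppose that on $u_2\le u\le u_1$, with $u_2\ge K\delta$,

$$\tfrac12\le R/u\le2,\qquad P\le2,\qquad \int|W|\,dv\le\delta,\qquad |Z|\le\tfrac14 . \tag{28}$$

These inequalities are strict at $u=u_1$ if $u_1$, and then $\delta$, are small. We also take $u_1$ so small that $\gamma\ge2$ for $R\le2u_1$. Then $\frac12\le h^2\le\frac54$.

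By (15) and the bound for the Friedmann solution, $N\le C_1v^\alpha$ with $C_1$ independent of $u_1$ and $K$. Integrating the first two of Eqs. (5) and using (4), we obtain

$$\left|\frac Ru-1\right|+|P-1|+\frac1u\int|M|\,dv\le C_2\,\phi(u),\qquad \phi=u^{1/3}+\frac\delta u, \tag{29}$$

where $C_2$ is also independent of $u_1$ and $K$. We now fix $u_1$ with $C_2u_1^{1/3}\le1/8$ and require $K\ge8C_2$. This improves the first two bounds in (28). In the rest of this subsection, constants may depend on $u_1$ but not on $K$.

Let $b(u)=\int|\mathbf B|\,dv$. Eq. (5) gives the first of the following bounds. The identity (18), with $|F|\le C\phi/u$, gives the second:

$$|\mathbf A(u,v)|\le\delta u^{-1/2}+\frac{Cb}{u},\qquad |\mathbf A(u,u)|\le C\delta u^{-3/2}+\frac{C\phi\,b}{u}.$$

We integrate the equation for $\mathbf B$ from the brane, or from $u=u_1$. Using (29), we find

$$b(u)\le b(u_1)+\int_u^{u_1}\!\left[|\mathbf A(s,s)|+\int_s^1\frac{|M||\mathbf A|}{2R}\,dv\right]ds\le C\delta u^{-1/2}+C\int_u^{u_1}\phi(s)\,b(s)\,\frac{ds}s .$$

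Since $\int\phi\,ds/s\le4$, Gronwall's inequality yields $b\le C\delta u^{-1/2}$. Hence $|\mathbf A|\le C\delta u^{-3/2}$.

The last of Eqs. (12) now gives $|\mu|\le C\delta^2u^{-\alpha-2}$. On the brane, therefore, $|Z|$ and $|W|$ are at most $C\delta^2/u^2$. In the bulk, (6) gives

$$|W_u|\le C\delta^2u^{-5/3}. \tag{30}$$

It follows that $|W|\le C\delta^2(v^{-2}+u^{-2/3})$ and $\int|W|\,dv\le C\delta^2/u$.

For large $K$ this improves the last two bounds in (28). The equation for $\mathbf B$ has a bounded right hand side and bounded boundary values, so all unknowns are bounded. The solution therefore continues to $u=K\delta$ and satisfies (27).

### 4.3 Approach to the exact solution

We fix a small $\eta\in(0,\frac14)$ and consider the domain

$$\mathcal D=\{u_-\le u\le v\le1,\ v\ge v_+\},\qquad u_-=(1-\eta)m,\quad v_+=(1+2\eta)m .$$

Since $u_-v_+>m^2$, the exact solution is regular on $\mathcal D$ and satisfies the bounds (27) there. Since $|\mathbf Q|\ge\theta\delta$, we have $\delta/u\le C$ on $\mathcal D$. In this subsection constants may depend on $\theta$, $\eta$ and $K$, and integrals over $v$ run from $\max(u,v_+)$ to $1$.

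Let $\Delta$ denote the difference between the true solution and (19) at equal $(u,v)$. We measure the relative errors by

$$d_B=\frac{u^{1/2}}{\delta}\int|\Delta\mathbf B|\,dv,\qquad d_W=\frac u{\delta^2}\int|\Delta W|\,dv,\qquad d_\mu=\frac{u^{\alpha+2}}{\delta^2}|\Delta\mu| .$$

Here $\Delta\mu$ is taken on the brane, and brane terms are omitted for $u<v_+$. We set

$$d=d_B+d_W+d_\mu,\qquad J=u^{1/3}+\frac{\delta^2}{u^2}\,d .$$

We first show that $d\le Cu^{1/3}$ on any part $u\ge u_2$ of $\mathcal D$ on which (27) holds.

**The equations in $v$.** By (27), the terms neglected in Section 3 satisfy $|P-1|\le Cu^{1/3}$ and $\int|M-W|\,dv\le Cu^{4/3}$. On $v=1$ we have $\Delta R=m^2$ and $|\Delta\mathbf A|\le C\delta/u$. Subtracting the two versions of (5) gives

$$|\Delta P|+\frac{|\Delta R|}u+\frac1u\int|\Delta M|\,dv\le CJ,\qquad |\Delta\mathbf A|\le C\delta u^{-3/2}(J+d_B). \tag{31}$$

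**The brane.** Here the charge improves the estimate for $\mathbf A$. By (20), the exact solution obeys (18) with $\mathbf A_0$ replaced by $\bar{\mathbf A}(u,1)$ and $\mathbf Q(u)$ replaced by $\mathbf Q\,(1-\sqrt u)$. Moreover $|\bar F|\le C\delta^2/u^3$ and $|\Delta F|\le CJ/u$. Hence

$$|\Delta\mathbf A(u,u)|\le C\delta u^{-3/2}J . \tag{32}$$

Both $|\chi-1|$ and $\gamma^{-2}$ are at most $Cu^{1/3}$. Eq. (11) therefore gives $|\Delta Z|\le C(\delta/u)^2(d_\mu+J)\le CJ$ and $|\Delta h|\le CJ$. Inserting this in (12), we obtain

$$\left|\frac{d\,\Delta\mu}{du}\right|\le C\delta^2u^{-\alpha-3}J,\qquad |\Delta W(u,u)|\le \frac{C\delta^2}{u^2}(d_\mu+J). \tag{33}$$

**The equations in $u$.** We have $\Delta(M\mathbf A/R)=(\mathbf A/R)\,\Delta M+\bar M\,\Delta(\mathbf A/R)$ and $\int\bar M\,dv\le C\delta^2/u$. With (31) this gives

$$\int|\Delta\mathbf B_u|\,dv\le C\delta u^{-3/2}J .$$

Since $\bar W_u=0$, the quantity $\Delta W_u$ is bounded by (30).

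We now integrate from the brane, using (32), (33) and $|\Delta\mu(1)|\le C\delta^2$. The result is

$$\begin{gathered}d_B\le Cu^{1/2}\int_u^1\frac{J\,ds}{s^{3/2}},\qquad d_\mu\le Cu^{\alpha+2}\left(1+\int_u^1\frac{J\,ds}{s^{\alpha+3}}\right),\\ d_W\le Cu^{1/3}+Cu\int_u^1\frac{J\,ds}{s^2}.\end{gathered}$$

For the last inequality we have inserted the bound on $d_\mu$ in (33) and exchanged the order of integration.

Because $u/s\le1$, the three inequalities add up to

$$u^{-1/3}d(u)\le C+C\int_u^1\frac{\delta^2}{s^3}\;s^{-1/3}d(s)\,ds .$$

The integral of $\delta^2/s^3$ over $s\ge u_-$ is bounded independently of $\delta$. Gronwall's inequality thus gives $d\le Cu^{1/3}$, and with it

$$\frac{|\Delta R|}{u}+|\Delta P|+|\Delta h|+d_\mu+\frac{u^{3/2}}{\delta}|\Delta\mathbf A|\le Cu^{1/3}. \tag{34}$$

By Section 4.2, this holds for $u\ge K\delta$. For smaller $u$ we assume

$$d\le1,\qquad |\Delta R|\le\bar R/2,\qquad P\le2,\qquad |\Delta h|\le\tfrac12 .$$

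Together with (5) and (15), these assumptions imply (27) with constants independent of $\delta$. We then obtain $d\le C\delta^{1/3}$ and (34), which improve the assumptions for small $\delta$. The unknowns stay bounded as before. Hence the solution exists, and satisfies (34), on all of $\mathcal D$.

On the brane, $u$ and $R=a^3$ are comparable in $\mathcal D$, and $\gamma/\epsilon=1+O(a)$. Eqs. (13), (22) and (34) therefore give (24) for $u\ge v_+$. At $u=v=v_+$,

$$\frac Rm=\frac{4\eta(1+\eta)}{1+2\eta}+o(1)\in(3\eta,4\eta), \tag{35}$$

where $o(1)$ refers to $\delta\to0$ at fixed $\eta$. Choosing $\eta\le\zeta^3/2$, we cover the range required in (i).

### 4.4 The Kasner regime

It remains to solve in the triangle $u_-\le u\le v\le v_+$, until $R$ vanishes on the brane. We use the variables

$$r=\frac Rm,\qquad \mathbf X=\frac{R\boldsymbol\beta_u}{P},\qquad \mathbf Y=\frac{R\boldsymbol\beta_v}{M}.$$

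On the brane, $\mathbf k=(P\mathbf X+M\mathbf Y)/(P+M)$. By (20), (21) and (34), on $v=v_+$ we have $P=1+o(1)$ and $\mathbf X=\mathbf k_*+O(\eta)+o(1)$. At the corner $u=v_+$ we have $Z=4/r^2+o(1)\ge1/r$.

In this subsection the constants do not depend on $\eta$, and $\delta$ is taken small depending on $\eta$. For a last continuity argument we assume that, for $u\ge u_2$,

$$\tfrac12\le P,M\le2,\qquad |\mathbf X-\mathbf k_*|,\ |\mathbf Y-\mathbf k_*|\le\sqrt{\alpha+2}-\sqrt{\alpha+1}. \tag{36}$$

Then $|\mathbf k|^2\ge\alpha+1$, and $r\le4\eta$ by (35).

**The geometry.** From (9), (10) and $h^2\ge Z$ we obtain

$$\frac{d\ln Z}{d\ln R}=-|\mathbf k|^2\frac{h^2}Z-\frac43+\frac{2(\rho+p)}{\lambda\gamma}\le\alpha-|\mathbf k|^2\le-1 .$$

Hence $Z\ge1/r$. By (13), on the brane

$$0<1-M/P\le2r^{1/2}. \tag{37}$$

In the bulk, (15) gives $|P_v|=|M_u|=3NPR^{1/3}\le Cm^{\alpha+1/3}$. Therefore $P$ and $M$ are both $1+O(\eta^{1/2})$, which improves the first part of (36).

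**A maximum principle.** The wave equation takes the form

$$-\mathbf X_v=\frac{M}{2R}(\mathbf Y-\mathbf X)+\frac{P_v}{P}\mathbf X,\qquad -\mathbf Y_u=\frac{P}{2R}(\mathbf X-\mathbf Y)+\frac{M_u}{M}\mathbf Y . \tag{38}$$

The last term in each equation is at most $Cm^{\alpha+4/3}r/R\le r^{1/2}/R$ in norm. On the brane $M\mathbf Y=P\mathbf X$, so (37) gives $|\mathbf Y-\mathbf X|\le Lr^{1/2}$ with a constant $L\ge4$.

For a unit vector $\boldsymbol\nu$, let $S_\nu(v)$ be the supremum of $\boldsymbol\nu\cdot\mathbf X+2Lr^{1/2}$ on the ray of constant $v$. For given $v_1\le v_+$ we set

$$f=S_\nu(v_1)-\boldsymbol\nu\cdot\mathbf X-2Lr^{1/2},\qquad g=S_\nu(v_1)-\boldsymbol\nu\cdot\mathbf Y-Lr^{1/2}.$$

Inserting this in (38) produces the additional terms $LMr^{1/2}/2R$ and $LPr^{1/2}/R$. They dominate the last terms of (38), so that

$$-f_v\ge\frac M{2R}(g-f),\qquad -g_u\ge\frac P{2R}(f-g). \tag{39}$$

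Furthermore $f\ge0$ on $v=v_1$, and $g\ge f$ on the brane. With integrating factors, (39) becomes a pair of Volterra inequalities with non-negative kernels. Hence $f,g\ge0$ for $v\le v_1$.

It follows that $S_\nu$ does not increase towards the past, and that

$$-S_{-\nu}(v_1)\le\boldsymbol\nu\cdot\mathbf X,\ \boldsymbol\nu\cdot\mathbf Y\le S_\nu(v_1)\qquad\text{for }v\le v_1 . \tag{40}$$

Taking $v_1=v_+$ and all $\boldsymbol\nu$, we find that $\mathbf X$ and $\mathbf Y$ lie within $C\eta^{1/2}$ of $\mathbf k_*$. For small $\eta$ this improves the second part of (36).

As long as $R(u_2,u_2)>0$, the function $R$ is bounded below for $u\ge u_2$, because $P,M>0$. The equation (9) for $\mu$ is linear with bounded coefficients there. The solution therefore continues until $R$ vanishes on the brane. Along the brane $dR/du=2+O(\eta^{1/2})$. By (35), $R$ vanishes at a point $u_*$ with $v_+-u_*<3\eta m$, so that $u_*>u_-$.

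**Convergence.** We now work in the wedge $u_*<u\le v\le v_+$. There $\frac12(v-u_*)\le R\le4(v-u_*)$.

Take $v_1=u_*+s$ and $v_2=u_*+s/2$. Between these two rays, the coefficients in (39) lie in the interval $[1/(16s),\,4/s]$. The second inequality gives $g(u,v)\ge e^{-4}f(v,v)$. The first then gives

$$f(u,v_2)\ge\frac{c}{s}\int_{v_2}^{v_1}f(v,v)\,dv,\qquad c=\frac{e^{-8}}{16}.$$

The infimum over $u$ of the left hand side is $S_\nu(v_1)-S_\nu(v_2)$.

We add the inequalities for $\boldsymbol\nu$ and $-\boldsymbol\nu$, as in Doeblin's argument for Markov chains. With $\omega=S_\nu+S_{-\nu}$, the two functions $f$ add up to $\omega(v_1)-4Lr^{1/2}$. Therefore

$$\omega(v_2)\le\left(1-\frac c2\right)\omega(v_1)+C\left(\frac sm\right)^{1/2}.$$

By iteration, $\omega$ tends to zero like a positive power of $s$. The nested intervals in (40) thus shrink to a point. We conclude that, for some $q>0$,

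$$\mathbf k=\mathbf k_\infty+O(r^q),\qquad |\mathbf k_\infty-\mathbf k_*|\le C\eta^{1/2},$$

and we choose $\eta$ such that $C\eta^{1/2}\le\zeta$.

Finally, $h^2/Z=1+O(r)$, so (9) gives $d\ln\mu/d\ln R=-|\mathbf k_\infty|^2+O(r^{q})+O(r)$. Integrating, we obtain asymptotically, up to positive constant factors,

$$H^2\sim R^{-4/3-|\mathbf k_\infty|^2},\qquad \tau=\int_0^R\frac{dR'}{3HR'}\sim R^{2/3+|\mathbf k_\infty|^2/2},\qquad a_i\sim R^{1/3+k_{\infty,i}} .$$

The proper time is finite, and (25) follows. This proves (ii) and completes the proof.

## 5 Conclusions

We have extended the modified Friedmann equation of [1, 4] to branes with shear by solving the bulk equations. The outcome is opposite to that of the truncated brane equations. These predict that $|\boldsymbol\sigma|/H\propto a^{3w}$ decays towards the big bang for $w>0$. In the five-dimensional theory this ratio grows like $a^{-3}$ for every $w>-1/3$, with a coefficient fixed by the charge $\mathbf Q$.

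The growth saturates at $a\simeq a_*$, where the $\rho^2$ era gives way to a Kasner singularity. For radiation, in the limit of small amplitude,

$$\sum_ip_i=\frac37,\qquad \sum_ip_i^2=\frac{33}{49},\qquad \Sigma^2=5 .$$

A vacuum Kasner universe in four dimensions has $\Sigma^2=1$.

The isotropic singularity conjecture [6, 7] therefore fails for an open set of diagonal Bianchi I data, arbitrarily close to the Friedmann solution. One may still postulate an isotropic beginning. Near the Friedmann solution, however, this requires $|\mathbf Q|=o(\delta)$, which is a condition on the bulk and not a consequence of the dynamics.

The analysis is classical and limited to diagonal, homogeneous perturbations. This suffices to establish the instability, but it does not determine the singularity of a fully inhomogeneous brane. We have also not treated large data, perturbations with $|\mathbf Q|\ll\delta$, or backgrounds with a finite amount of Weyl radiation.

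## References

[1] R. Durrer, *Braneworlds*, AIP Conf. Proc. **782**, 202 (2005) [hep-th/0507006].

[2] L. Randall and R. Sundrum, Phys. Rev. Lett. **83**, 4690 (1999).

[3] T. Shiromizu, K. Maeda and M. Sasaki, Phys. Rev. **D62**, 024012 (2000).

[4] P. Binétruy, C. Deffayet, U. Ellwanger and D. Langlois, Phys. Lett. **B477**, 285 (2000).

[5] R. Maartens, V. Sahni and T. D. Saini, Phys. Rev. **D63**, 063509 (2001) [gr-qc/0011105].

[6] A. A. Coley, Phys. Rev. **D66**, 023512 (2002) [hep-th/0110049]; Class. Quant. Grav. **19**, L45 (2002) [hep-th/0110117].

[7] P. K. S. Dunsby, N. Goheer, M. Bruni and A. Coley, *Are braneworlds born isotropic?* [hep-th/0312174].

[8] M. Bruni and P. K. S. Dunsby, Phys. Rev. **D66**, 101301 (2002) [hep-th/0207189].

[9] A. A. Coley, Y. He and W. C. Lim, *Isotropic singularity in inhomogeneous brane cosmological models* [gr-qc/0312075].

[10] A. A. Coley and S. Hervik, *Brane-world singularities* [gr-qc/0303003].

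[11] A. V. Frolov, *Kasner-AdS spacetime and anisotropic brane-world cosmology* [gr-qc/0102064].

[12] A. Campos, R. Maartens, D. Matravers and C. F. Sopuerta, *Braneworld cosmological models with anisotropy* [hep-th/0308158].

[13] A. Fabbri, D. Langlois, D. A. Steer and R. Zegers, *Brane cosmology with an anisotropic bulk* [hep-th/0407262].

[14] P. Szekeres, J. Math. Phys. **13**, 286 (1972).
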